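\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\mm{\overline{\mathcal{M}}}
\def\MM{\overline{\mathbf{M}}}
\def\sbar{\overline{\mathcal{S}}}

\begin{document}
\title{A short proof of the Kodaira classification of even spin moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $g\geq 2$, and let $\cS_g^+$ be the moduli space of pairs $[C,\eta]$, where $C$ is a smooth complex curve of genus $g$ and $\eta$ is a square root of $\omega_C$ with $h^0(C,\eta)$ even. It is an irreducible finite cover of $\cM_g$ of degree $N=2^{g-1}(2^g+1)$, with a projective compactification $\sbar_g^+$ due to Cornalba \cite{C}. We give a simpler proof of the following theorem of Farkas \cite{F1}.

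\begin{theorem}\label{main}
The variety $\sbar_g^+$ is uniruled for $g\leq 7$, has non-negative Kodaira dimension for $g=8$, and is of general type for $g\geq 9$.
\end{theorem}

Farkas and Verra \cite{FV} later proved that $\kappa(\sbar_8^+)=0$. For $g\geq 8$, the proof in \cite{F1} rests on two substantial results about $\sbar_g^+$. The first is the class of the theta-null divisor, computed there with test curves and limit linear series, and recomputed by Basok \cite[\S 5]{B} with theta constants. The second is Ludwig's theorem \cite{L} that pluricanonical forms extend from the smooth locus of $\sbar_g^+$ to a resolution. That theorem builds on the Harris--Mumford analysis of the singularities of $\mm_g$ \cite[\S 1]{HM}, classifies the non-canonical singularities of $\sbar_g^+$, and treats them by a global argument.

We use neither result, nor any modular compactification of $\cS_g^+$. We write down pluricanonical forms and check directly that they have no poles on a smooth model. These particular forms vanish to high order along the divisors of reducible curves, which makes the check short and purely local.

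Fix a smooth projective variety $X$ birational to $\cS_g^+$ on which the forgetful map is a morphism $f:X\to\mm_g$. Let $\lambda$ and $\delta=\delta_0+\cdots+\delta_{[g/2]}$ be the Hodge and boundary classes on the stack $\MM_g$, and set
$$L:=22\lambda-3\delta_0-14\sum_{i\geq 1}\delta_i.$$

\begin{theorem}\label{forms}
For $g\geq 4$ and $m\geq 1$, multiplication by the $8m$-th power of the theta constant gives an injection
$$H^0(\MM_g,mL)\hookrightarrow H^0(X,2mK_X).$$
\end{theorem}

To deduce Theorem \ref{main} for $g\geq 8$ we use, as in \cite{F1}, the Brill--Noether and Gieseker--Petri divisors. By \cite[Theorems 1 and 2]{EH}, they provide an effective $\mathbb Q$-divisor $D\equiv s\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i$ on $\MM_g$ with $b_i\geq b_1=12-s$, where
$$s=6+\frac{12}{g+1}\ \text{ if $g=8$ or $g$ is odd},\qquad
s=6+\frac 6k+\frac1{k-1}\ \text{ if } g=2k-2\geq 10.$$
Thus $s=22/3$ for $g=8$, and $s\leq 36/5<22/3$ for $g\geq 9$. We have
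$$L\equiv 3D+(22-3s)\lambda+\sum_{i\geq 1}(3b_i-14)\delta_i,\qquad 3b_i-14\geq 22-3s\geq 0.$$
So a positive multiple of $L$ is effective for $g=8$. Since $\lambda$ is big, $L$ is big for $g\geq 9$. Theorem \ref{forms} now gives $\kappa(X)\geq 0$ and $\kappa(X)=3g-3$ respectively.

Section 1 recalls the theta constant and treats $g\leq 7$. The argument in that range is the one of \cite{F1}, with $K3$ pencils, carried out on $\mm_g$. Section 2 proves Theorem \ref{forms}. There the method of bounding poles by ages is that of Reid, Shepherd-Barron and Tai (see \cite{T}), and the separation of nodes from components follows \cite{HM}. Free orbits and Wiman's bound are used to estimate ages on smooth curves in \cite[\S 3]{F2}, where small ages are also weighed against boundary multiplicities, for a different purpose. What is added here is the bound $1-1/n$ of Proposition \ref{age}, and the observation that our forms supply the missing $1/n$.

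\section{Spin curves and the theta constant}

A symplectic homology basis of a smooth curve $C$ determines normalized differentials $\omega_1,\ldots,\omega_g$ and a period matrix $\tau$. By Riemann's theorem, theta-characteristics $\eta$ correspond to pairs $\epsilon,\epsilon'\in\{0,1\}^g$, in such a way that $\{\xi\in \mathrm{Pic}^0(C): h^0(\eta\otimes\xi)>0\}$ is the zero set of
$$\theta[\epsilon,\epsilon'](\tau,z)=\sum_{n\in\mathbb Z^g+\epsilon/2}\exp\bigl(\pi i\, n^{t}\tau n+\pi i\, n^{t}(2z+\epsilon')\bigr).$$
The parity of $\eta$ is that of $\epsilon^t\epsilon'$. By the theta transformation formula \cite[Chapter V]{I}, the expression
$$\vartheta(C,\eta):=\theta[\epsilon,\epsilon'](\tau,0)^8\,(\omega_1\wedge\cdots\wedge\omega_g)^{\otimes 4}$$
is independent of the basis. It therefore defines a holomorphic section of $4\lambda$ on every family of smooth even spin curves. It is not identically zero: on a hyperelliptic curve with Weierstrass points $w_i$, the theta-characteristic $w_1+\cdots+w_g-w_{g+1}$ has no sections.

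\subsection{The theta constant near the boundary}

\begin{proposition}\label{theta}
Let $(T,0)$ be the Kuranishi space of a stable curve $C$. Trivialize $\lambda$ on $T$, so that $\vartheta$ becomes a function of the pairs $(C_t,\eta)$ with $C_t$ smooth and $\eta$ even.
\begin{enumerate}
\item[(i)] The function $\vartheta$ is bounded for $t$ near $0$.
\item[(ii)] If $C$ is irreducible with one node, the monodromy around the boundary acts on even theta-characteristics as an involution with $2^{2g-2}$ fixed points. On the fixed ones, $\vartheta$ tends to zero at the boundary.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $C$ has one node. We use the classical behaviour of periods \cite[Chapter III]{Fay}. If the node is separating, the $\omega_j$ extend to a frame of the Hodge bundle and $\tau$ extends with $\mathrm{Im}\,\tau>0$, so $\vartheta$ is bounded.

If it is non-separating, take the vanishing cycle as the first $a$-cycle, and let $t_1=0$ be the boundary. The $\omega_j$ again extend to a frame, and
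$\tau=\frac{\log t_1}{2\pi i}E_{11}+\tau'$, where $E_{11}$ is the elementary matrix and $\tau'$ is holomorphic on $T$. After rescaling $t_1$ we may assume $\mathrm{Im}\,\tau'>0$. The $n$-th term of the theta series at $\tau$ is $t_1^{n_1^2/2}$ times the $n$-th term at $\tau'$. Hence $\vartheta=O(|t_1|^{\epsilon_1})$. The monodromy multiplies this term by $\exp(\pi i n_1^2)$, which is $(-1)^{n_1}$ if $\epsilon_1=0$ and the constant $e^{\pi i/4}$ if $\epsilon_1=1$. So it switches the value of $\epsilon_1'$ in the first case and fixes the characteristic in the second. There are $2^{2g-2}$ even characteristics with $\epsilon_1=1$, which proves (ii).

For arbitrary $C$, consider the monic polynomial whose roots are the $N$ values $\vartheta(C_t,\eta)$. Its coefficients are holomorphic off the boundary and locally bounded outside codimension two, so they extend to $T$. Its roots are therefore bounded near $0$.
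\end{proof}

\subsection{Uniruledness in genus at most seven}

\begin{theorem}\label{uniruled}
If $g\leq 7$, then $X$ is uniruled.
\end{theorem}

\begin{proof}
For $g=2,3$ the space is classically unirational \cite[Chapters 5 and 6]{D}. It is dominated by the space of equations $y^2=p(x)q(x)$ with $p,q$ cubic, respectively by the space of symmetric $4\times 4$ matrices of linear forms on $\mathbf P^2$.

Let $4\leq g\leq 7$. Curves with automorphisms have codimension at least two in $\cM_g$, so $f$ has no branch divisor in $\cM_g$. By Proposition \ref{theta}, it has $b=(N-2^{2g-2})/2$ simple ramification points over a general point of $\Delta_0$. The Hurwitz formula and the formula for $K_{\mm_g}$ in \cite{HM} give, for some numbers $c_i$,
$$f_*K_X\equiv N(13\lambda-2\delta_0)+b\,\delta_0+\sum_{i\geq1}c_i\delta_i.$$

By \cite{Muk}, a general curve of genus $g$ is a hyperplane section of a $K3$ surface in $\mathbf P^g$. Lefschetz pencils on those surfaces whose Picard group is generated by the hyperplane class thus sweep out a dense subset of $\mm_g$. Their common numerical class $B$ therefore meets every effective divisor non-negatively. Their members are irreducible, so $B\cdot\delta_i=0$ for $i\geq1$, while $B\cdot\lambda=g+1$ and $B\cdot\delta_0=6g+18$. Hence
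$$B\cdot f_*K_X=N(g-23)+b(6g+18)=2^{g-1}\bigl(2^{g-1}(5g-37)+4g-14\bigr)<0.$$
It follows that $K_X$ is not pseudo-effective. A smooth projective variety with this property is uniruled \cite[Corollary 0.3]{BDPP}.
\end{proof}

\section{Pluricanonical forms on a smooth model}

The \emph{age} of a linear map of finite order, with eigenvalues $e^{2\pi i a_j}$ where $0\leq a_j<1$, is $\sum a_j$. It is non-negative and additive in exact sequences. A map that cyclically permutes $\ell$ summands of dimension $q$ has age at least $q(\ell-1)/2$, because its eigenvalues form $q$ cosets of the group of $\ell$-th roots of unity.

For an automorphism $\phi$ of a stable curve $C$, let $a(\phi)$ be its age on $H^0(C,\omega_C^{2})$. An \emph{elliptic tail} is an irreducible component of arithmetic genus one that meets the rest of $C$ in a single point.

\begin{proposition}\label{age}
Let $\phi$ be an automorphism of a stable curve $C$ of genus $g\geq4$, with $a(\phi)<1$. Let $n$ be its order on the union of the components that are not elliptic tails.
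\begin{enumerate}
\item[(i)] One has $a(\phi)\geq 1-1/n$.
\item[(ii)] Each elliptic tail is fixed pointwise by some $\phi^j$ with $1\leq j\leq 6$.
\item[(iii)] If $C$ is irreducible, then $\phi=\mathrm{id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a component $Z$, let $\widetilde Z$ be its normalization, $h$ the genus of $\widetilde Z$, and $P_Z\subset\widetilde Z$ the set of points over the nodes of $C$. The space $Q_Z:=H^0(\widetilde Z,\omega_{\widetilde Z}^2(P_Z))$ has dimension $3h-3+\#P_Z$. Taking the coefficient of $(dx/x)^2$ at each node gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\bigoplus_Z Q_Z\longrightarrow H^0(C,\omega_C^2)\longrightarrow\mathbb C^{\mathrm{Sing}(C)}\longrightarrow 0,
\end{equation}
in which $\phi$ acts on the last term by permuting the nodes. As $a(\phi)<1$, this permutation is trivial or a single transposition. So $\phi^2$ fixes every node, and $\phi^4$ fixes every $P_Z$ pointwise. In particular, $\phi^4$ is the identity on every component with $h=0$.

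\smallskip
\emph{Components with $\phi(Z)\neq Z$.} The bound for permuted summands gives $\dim Q_Z\leq 1$, so $\deg\omega_C|_Z=\dim Q_Z+1-h\leq2$. An automorphism $\psi$ that fixes all nodes must then preserve $Z$. Otherwise $Z$ and $\psi(Z)$ would contain the same nodes, forcing $C=Z\cup\psi(Z)$ and $2g-2\leq4$. Hence $\phi^2(Z)=Z$, and $\phi$ transposes two nodes. The transposition contributes $1/2$ to $a(\phi)$, so in fact $Q_Z=0$, that is, $h=0$ and $\#P_Z=3$. Unless $Z$ is an elliptic tail, it is smooth and $\phi^2$ fixes three of its points. Then $\phi$ has order $2$ on $Z\cup\phi(Z)$, and $a(\phi)\geq 1/2$.

This also proves (ii). A singular tail has $h=0$. A smooth tail is preserved by $\phi$, together with its point of attachment, so $\phi$ has order at most $6$ on it.

\smallskip
\emph{Components with $\phi(Z)=Z$.} Suppose $Z$ is not an elliptic tail and $\phi|_Z$ has order $\nu\geq2$. Let $\gamma$ be the arithmetic genus of $Z$, and $c$ the number of points in which it meets the rest of $C$. Stability and $g\geq 4$ give $\gamma+c\geq3$. We also have
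$$\nu\leq4\gamma+2.$$
For $h\geq2$ this follows from Wiman's bound $\nu\leq 4h+2$ \cite[Theorem 7.5]{FM}. For $h\leq1$, either $\phi^4|_Z=\mathrm{id}$, or $h=1$ and $\phi$ is not a translation; in both cases $\nu\leq6$. For $\gamma=0$, the map $\phi^2$ fixes three points of $Z$, so $\nu=2$.

Put $M:=\omega_C^2|_Z$. By (\ref{seq}), $H^0(M)$ is a quotient of $H^0(C,\omega_C^2)$, and
$$\deg M=4\gamma-4+2c,\qquad h^0(M)=3\gamma-3+2c\geq\gamma+3.$$
Let $O$ be the orbit of a general point of $Z$, and let $k$ be the rank of the evaluation map $H^0(M)\to H^0(M|_O)$. The target is the regular representation of $\mathbb Z/\nu$, so $k$ distinct $\nu$-th roots of unity are eigenvalues of $\phi$. Therefore
\begin{equation}\label{orbit}
1>a(\phi)\geq\frac1\nu\binom k2.
\end{equation}
Since $\binom{\gamma+3}{2}-(4\gamma+2)=\frac12(\gamma-1)(\gamma-2)\geq0$, this forces $k<\gamma+3$. Thus $M(-O)$ has a non-zero section. If $M(-O)$ is non-special, then $k=\nu$. If it is special, Clifford's inequality on the integral curve $Z$ gives
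$$k\geq h^0(M)-\frac{\deg M-\nu}{2}-1=\frac\nu2+\gamma+c-2.$$
In either case $k\geq\nu/2+1$. Hence $\binom k2<\nu\leq2k-2$, and $(\nu,k)$ is $(2,2)$ or $(4,3)$. By (\ref{orbit}), $a(\phi)\geq1/2$ or $a(\phi)\geq3/4$ respectively.

Taking both kinds of components together, we get $n\in\{1,2,4\}$ and (i).

\smallskip
Finally, suppose $C$ is irreducible and $n\in\{2,4\}$. Take a union $O$ of general orbits with four points in all. Since $4g-8>2g-2$, the space $H^0(C,\omega_C^2)$ surjects onto $H^0(\omega_C^2|_O)$, on which $\phi$ has age $1$ or $3/2$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
The logarithmic cotangent bundle $\Omega^1_{\MM_g}(\log\delta)$ is the bundle with fibres $H^0(C,\omega_C^2)$, and its determinant is $13\lambda-\delta$ by \cite[Theorem 5.10]{Mum}. We have
$$2(13\lambda-\delta)=L+4\lambda+\Bigl(\delta_0+12\sum_{i\geq1}\delta_i\Bigr).$$
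Let $U\subset X$ be a dense Zariski open set that is identified with an open subset of $\cS_g^+$ lying over curves without automorphisms. By the last identity, every non-zero $\sigma\in H^0(\MM_g,mL)$ gives a non-zero holomorphic $2m$-canonical form $\sigma\vartheta^m$ on $U$. By Hartogs' theorem and GAGA, it suffices to extend this form over a general point of each prime divisor $E\subset X\setminus U$.

\smallskip
\emph{The form in local coordinates.} Centre a small polydisc $W$ at such a point, with coordinates $x_1,\ldots,x_d$, where $d=3g-3$ and $W\setminus U=W\cap E=\{x_1=0\}$. Let $[C]=f(0)$, and let $(T,0)$ be the Kuranishi space of $C$. Recall \cite[Chapters XI and XII]{ACG} that $T/\mathrm{Aut}(C)$ is a neighbourhood of $[C]$ in $\mm_g$. Each node $e$ of $C$ defines a smooth boundary divisor $\{t_e=0\}\subset T$, whose normal line at $0$ is the tensor product of the tangent lines to the two branches at $e$.

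The quotient map $T\to T/\mathrm{Aut}(C)$ is unramified over $f(W\setminus E)$. Let $\phi\in\mathrm{Aut}(C)$ be the monodromy of a loop around $E$, and let $\ell$ be its order. After the substitution $x_1=z^\ell$, the map $f$ lifts to a holomorphic map $u$ with values in $T$, satisfying
\begin{equation}\label{equiv}
u(e^{2\pi i/\ell}z,x_2,\ldots,x_d)=\phi\bigl(u(z,x_2,\ldots,x_d)\bigr).
\end{equation}
Being bounded, $u$ extends over $z=0$, with $u(0)=0$. We pull back functions on $T$ by $u$, and write $v:=\frac1\ell\,\mathrm{ord}_{z=0}$, so that $v(x_1)=1$.

By averaging, choose a frame $\xi_1,\ldots,\xi_d$ of $\Omega^1_T(\log\delta)$ with $\phi^*\xi_j=e^{2\pi ia_j}\xi_j$ and $0\leq a_j<1$. Then $\sum a_j=a(\phi)$. Each $u^*\xi_j$ is a combination of the invariant forms $dx_1/x_1,dx_2,\ldots,dx_d$ with holomorphic coefficients. By (\ref{equiv}), each non-zero coefficient has $v\equiv a_j \bmod \mathbb Z$, hence $v\geq a_j$. It follows that
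$$u^*(\xi_1\wedge\cdots\wedge\xi_d)=\frac{J}{x_1}\,dx_1\wedge\cdots\wedge dx_d,\qquad\text{with } v(J)\geq a(\phi).$$
In local trivializations on $T$, our form is therefore a unit times
$$\sigma\cdot\Bigl(\frac{J^2\,\vartheta}{x_1^2}\prod_{e\text{ non-sep.}}t_e\prod_{e\text{ sep.}}t_e^{12}\Bigr)^m(dx_1\wedge\cdots\wedge dx_d)^{\otimes 2m},$$
where the products run over the non-separating and the separating nodes of $C$. Here $\sigma$ is holomorphic across $z=0$, and so is $\vartheta$ by Proposition \ref{theta}(i). It remains to prove
\begin{equation}\label{goal}
2v(J)+v(\vartheta)+\sum_{e\text{ non-sep.}}v(t_e)+12\sum_{e\text{ sep.}}v(t_e)\geq2.
\end{equation}

\emph{Proof of the inequality.} All terms are non-negative, so we may assume $a(\phi)<1$. With $n$ as in Proposition \ref{age}, we then have $2v(J)\geq2-2/n$.

We claim that $v(t_e)\geq1/j$ whenever $\phi^j$, with $j\geq 1$, is the identity on the components through $e$. Indeed, $t_e\circ u$ vanishes at the origin and nowhere off $z=0$, so it is a unit times a positive power of $z$. Since $\phi^j$ acts trivially on the normal line to $\{t_e=0\}$ at $0$, equation (\ref{equiv}) shows that $j\,v(t_e)$ is an integer. This proves the claim.

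If $C$ has an elliptic tail, attached at $e$, then $v(t_e)\geq1/(6n)$ by Proposition \ref{age}(ii). This separating node contributes at least $2/n$ to (\ref{goal}), as required.

If $C$ is reducible without elliptic tails, then $v(t_e)\geq1/n$ for every $e$. There is a separating node or there are at least two nodes, so the nodes again contribute at least $2/n$.

If $C$ is irreducible, then $\phi=\mathrm{id}$ by Proposition \ref{age}(iii), so $\ell=1$ and $v$ takes integer values. When $C$ is smooth, the $\xi_j$ have no poles, so $v(J)\geq1$. When $C$ is singular, the nodes contribute at least $2$ unless there is exactly one node $e$ and $v(t_e)=1$. In this last case a loop around $E$ maps to a simple loop around the boundary of $T$. Its monodromy fixes the theta-characteristic, because the loop lies in $U\subset\cS_g^+$. Proposition \ref{theta}(ii) then gives $v(\vartheta)\geq1$, and (\ref{goal}) holds.
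\end{proof}

Together with Theorem \ref{uniruled}, this completes the proof of Theorem \ref{main}.

\begin{remark}
Proposition \ref{age} is needed only for divisors $E$ contracted by $f$, and so it takes the place of the extension theorem of \cite{L}. For any other $E$, either $C$ is irreducible without automorphisms, or it has a separating node with $v(t_e)\geq 1/2$. The class of the theta-null divisor is replaced by Proposition \ref{theta} and the last paragraph of the proof above.
\end{remark}

\end{document}
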